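\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Id}{\mathrm{I}_2}
\newcommand{\sI}{\sigma_{\mathrm{I}}}
\newcommand{\sII}{\sigma_{\mathrm{II}}}
\newcommand{\KH}{K_{\mathrm{H}}}
\newcommand{\Khom}{K_{\mathrm{hom}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
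\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}

\title[Sea ice rheology from rigid floes]{Rigorous derivation of Hibler's sea ice rheology from the interaction of rigid floes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an ice cover made of rigid floes which separate, ridge and slide along their edges, and which may enclose a ship. For frozen geometry and a given plastic contact law, we determine all yield curves for which the continuum momentum equation is a limit of Newton's equations for the floes. Hibler's unregularized elliptical law is such a limit precisely if the contact parameters satisfy explicit inequalities. It is also shown that stationary ergodic floe fields obey a deterministic plastic law under a moment condition on the floe shapes.
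\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pack ice consists of floes, and it is a basic question of sea ice dynamics which constitutive law their interaction produces on large scales, see the surveys by Feltham \cite{Fel} and Golden et al.\ \cite{Gol}. Rothrock \cite{Rot} related the yield curve of the ice cover to the energy spent in ridging. Bratchie \cite{Brat} computed a yield curve for colliding discs, and Ukita and Moritz \cite{UM95,UM00} as well as Wilchinsky and Feltham \cite{WF} did so for floes which ridge and slide. These computations rest on kinematic models, that is, on hypotheses about the motion of the individual floes under a given large-scale strain rate. For a hierarchy of particle, kinetic and hydrodynamic floe models, we refer to Deng, Ha, Lee, Alberello and Bennetts \cite{DHL}.

The law used in most large-scale simulations is the one postulated by Hibler \cite{Hib} in 1979, which combines an elliptical yield curve with the normal flow rule. Regularized versions of his model were shown to be well-posed by Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH}, Liu, Thomas and Titi \cite{LTT}, Brandt \cite{Bra}, and Dingel and Disser \cite{DD}. For the unregularized momentum equation, Denk, Gmeineder and Hieber \cite{DGH} and Schneider \cite{Sch} constructed global variational solutions, and Kukavica and Lin \cite{KL} obtained local smooth ones. The analysis of rigid bodies in sea ice was initiated by Binz, Brandt and Hieber \cite{BBH}, who proved local strong well-posedness for one body in the regularized continuum. All of these works take the rheology as given.

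In this article, the ice itself is a system of rigid bodies, and the rheology is the unknown. We fix the law governing the contact of two floes and ask which continuum equations are limits of Newton's equations. Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition on the yield curve, without any assumption on the shapes or the arrangement of the floes. Suppose, for instance, that opening is free and that a contact dissipates, per unit length, $P$ times the closing speed plus $\mu P$ times the sliding speed, where $\mu>0$. Then Hibler's momentum equation with strength $P$ and axis ratio $e$ is a limit of Newton's equations if and only if
\[
\mu\le\frac{1}{1+e^2}.
\]
The convergence is strong, it holds for all data of finite energy and on arbitrarily long time intervals, and it includes the velocity of an enclosed ship. Theorem~\ref{thm:random} identifies the continuum limit of random floe fields such as the Poisson--Voronoi tessellation. To our knowledge, Hibler's plastic law has not been derived rigorously from floe dynamics before.

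Two restrictions should be stated at the outset. First, the geometry is frozen, which corresponds to small deformations. We thus derive the momentum equation without advection and with given thickness and compactness, as studied in \cite{DGH,Sch}. We do not derive the balance laws for the latter two quantities. Second, the floes which realize a prescribed yield curve are designed for this purpose: they are convex polygons whose corners are finely interlocked. The shapes do matter, since we also show that Voronoi floes with Coulomb friction never produce Hibler's ellipse.

The proof of the main result proceeds as follows. Necessity comes from the observation that every motion of the floes can be run backwards. For sufficiency, a separation argument represents each strain rate by slips along finitely many families of lines, in such a way that the forward motion dissipates the right amount and the backward motion dissipates enough. If the ice is simply cut along all these lines, then it becomes too weak, because the slips can be recombined. The central step is to exclude all unwanted motions without leaving gaps and at negligible cost. This is achieved by small linkages, themselves made of floes, which are placed at the intersections of the lines.

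Our construction is inspired by the realization theorems in linear elasticity due to Milton and Cherkaev \cite{MC} and Camar-Eddine and Seppecher \cite{CS}, and by the synthesis of spring networks in \cite{MS,GMO}. The conversion of crossing bars into a joint is taken from Milton and Seppecher \cite{MS}. Frameworks of rigid pieces also appear in Bogdan's recent work \cite{Bog} on elastic composites with a rigid phase. Cell formulas for yield sets go back to Suquet \cite{Suq}, see de Buhan and de Felice \cite{dBdF} for periodic masonry. Homogenization of energies depending on a strain measure was studied by Ansini and Ebobisse \cite{AE} in the periodic case and by Dal Maso and Donati \cite{DMD} in the random case. Our functionals are infinite outside a finite-dimensional space, and our random floes may be arbitrarily thin, so we give a direct argument by duality.

The article has the following structure. Section~\ref{sec:model} introduces both models and states the results. Section~\ref{sec:aux} reduces the convergence of solutions to that of the dissipation functionals. Random floe fields are treated in Section~\ref{sec:random}, and Section~\ref{sec:proof} contains the proof of the main result.

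\section{Sea ice as a system of rigid bodies and main results}\label{sec:model}

Let $\cO\subset\R^2$ be a bounded Lipschitz domain. The ship occupies a Lipschitz domain $\cB$ with $\overline{\cB}\subset\cO$, where $\cB=\emptyset$ is allowed, and the ice fills $\cD=\cO\setminus\overline{\cB}$. We write $x^\perp=(-x_2,x_1)$, denote by $\cR$ the space of rigid velocity fields $x\mapsto\xi+\omega x^\perp$, and set
\[
H:=\{u\in\rL^2(\R^2;\R^2): u=0\text{ outside }\cO,\ u|_{\cB}\in\cR\}.
\]
Moreover, $\Sym$ is the space of symmetric $2\times2$ matrices, $b\odot n=\frac12(b\otimes n+n\otimes b)$, and the eigenvalues of $\sigma\in\Sym$ are written as $\sI\pm\sII$ with $\sII\ge0$.

The \emph{data} consist of a time $0<T<\infty$, an initial velocity $u_0\in H$, a force $G\in\rL^1(0,T;\rL^2(\cO;\R^2))$, a mass density $m\in\rL^\infty(\R^2)$ and an ice strength $P\in\mathrm{W}^{1,\infty}(\R^2)$, both with positive lower bounds, and the term
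\[
N(u):=c_{\mathrm{cor}}\,m\,u^\perp+c_{\mathrm{oc}}\mathbf{1}_{\cD}\,|u-U|\,R(u-U)
\]
accounting for the Coriolis force and the ocean drag. Here $c_{\mathrm{cor}}\in\R$, $c_{\mathrm{oc}}\ge0$, $U\in\rL^\infty(\cD;\R^2)$, and $R$ is a rotation by an angle of modulus at most $\pi/4$. In Hibler's model, $m=\rho_{\mathrm{ice}}h$ and $P=p^*h\exp(-c(1-a))$ on $\cD$, where $h$ is the thickness and $a$ the compactness.

\subsection{Hibler's law and other plastic laws}

A \emph{yield set} is a compact convex set $K\subset\Sym$ with nonempty interior. Its support function is $f_K(\eps):=\max_{\sigma\in K}\sigma:\eps$. With the symmetric gradient $\eps(u)$, the momentum equations for the ice and the ship read
\begin{equation}\label{eq:continuum}
\left\{
\begin{aligned}
m\,\partial_tu+N(u)&=\divg\sigma+G &&\text{in }(0,T)\times\cD,\\
\sigma\in PK,\quad \sigma:\eps(u)&=Pf_K(\eps(u)) &&\text{in }(0,T)\times\cD,\\
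\int_{\cB}(m\,\partial_tu+N(u)-G)\cdot\varrho\dd x&=\int_{\partial\cB}\sigma n\cdot\varrho\dd S &&\text{for all }\varrho\in\cR,
\end{aligned}
\right.
\end{equation}
with the outer normal $n$ of $\cB$ and no-slip conditions on $\partial\cD$. Hibler's unregularized law with axis ratio $e>1$ corresponds to
\[
\KH:=\Big\{\sigma:\big(\sI+\tfrac12\big)^2+e^2\sII^2\le\tfrac14\Big\},\qquad f_{\KH}(\eps)=\tfrac12\big(\triangle(\eps)-\tr\eps\big),
\]
where $\triangle^2(\eps)=(\eps_{11}+\eps_{22})^2+e^{-2}((\eps_{11}-\eps_{22})^2+4\eps_{12}^2)$.

Let $\BD(\R^2)$ be the space of integrable fields whose symmetric gradient $Eu$ is a finite measure, see \cite{Tem}. The dissipation associated with \eqref{eq:continuum} is
\[
\Phi_K(u):=\int_{\R^2}P\,f_K\Big(\frac{\mathrm{d}Eu}{\mathrm{d}|Eu|}\Big)\dd|Eu|\quad\text{for }u\in H\cap\BD(\R^2),
\]
and $\Phi_K:=\infty$ elsewhere on $H$. Slip along $\partial\cD$ contributes to $Eu$, so the boundary conditions are relaxed as usual in plasticity. For $K=\KH$, $\cB=\emptyset$ and constant $P$, this is the relaxed Hibler energy of \cite{DGH}.

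We equip $\rL^2$ with the inner product $\int m\,u\cdot v$ and its norm $\|\cdot\|_m$. Let $X:=H\cap\rL^3$ if $c_{\mathrm{oc}}>0$ and $X:=H$ otherwise. For a convex functional $\Phi$ on $H$, define the operator $A_\Phi$ in $H$ by declaring $z\in A_\Phi u$ if $u\in X\cap\dom\Phi$ and
\begin{equation}\label{eq:A}
\int(mz-N(u))\cdot(v-u)\dd x\le\Phi(v)-\Phi(u)\quad\text{for all }v\in X.
\end{equation}
With the projections $\Pi$ onto $H$ and $\Pi_\Phi$ onto $\overline{\dom\Phi}$, we consider
\begin{equation}\label{eq:ACP}
u'+A_\Phi u\ni\Pi(G/m),\qquad u(0)=\Pi_\Phi u_0.
\end{equation}
By the \emph{solution} of \eqref{eq:continuum}, we mean the weak solution $u\in\rC([0,T];H)$ of \eqref{eq:ACP} with $\Phi=\Phi_K$ in the sense of Brezis \cite{Bre}, that is, a uniform limit of strong solutions for approximating forces and initial values. We show in Section~\ref{sec:aux} that it exists, is unique and satisfies $u(0)=u_0$.

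\subsection{Interaction of rigid floes}

A \emph{floe} is a connected open set which is the interior of a finite union of closed triangles. A \emph{floe field} $\cF$ is a locally finite family of disjoint floes whose closures cover $\R^2$. We denote the union of their boundaries by $\Gamma$. A velocity field $u$ is \emph{piecewise rigid} if it agrees with some $u_F\in\cR$ on each floe $F$. If $n$ is the unit normal pointing from $F$ into a neighbor $F'$, then the jump is $[u]:=u_{F'}-u_F$. Thus $Eu=[u]\odot n\dd S$ on $\Gamma$.

A \emph{contact law} is a compact convex set $\cC\subset\R^2$ which contains $0$ and has an interior point of the form $(-p,0)$. It lists the normal and tangential tractions which a contact of unit strength can transmit. We set
\[
\cC(n):=\{s_1n+s_2n^\perp:s\in\cC\},\qquad g(b,n):=\max_{\tau\in\cC(n)}\tau\cdot b .
\]
Then $g(-b,-n)=g(b,n)\ge0$, and for some $c>0$,
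\begin{equation}\label{eq:g}
g(b,n)\ge-p\,b\cdot n+c|b|.
\end{equation}
Two examples without tensile strength are, for $r,\mu>0$ and $0<\vartheta<\pi/2$,
\begin{align}
\cC&=[-r,0]\times[-\mu,\mu],\label{eq:rect}\\
\cC&=\{s:-r\le s_1\le0,\ |s_2|\le-s_1\tan\vartheta\}.\label{eq:coulomb}
\end{align}
The first one gives $g(b,n)=r(b\cdot n)^-+\mu|b\cdot n^\perp|$, a sum of a ridging and a sliding term in the spirit of \cite{UM95}. The second one is Coulomb's friction cone, truncated at the ridging strength.

Let $H_\cF$ be the finite-dimensional space of piecewise rigid elements of $H$. Floes overlapping the land are thus at rest, and floes overlapping the ship are attached to it. Newton's equations for $u(t)\in H_\cF$ and the contact traction $\tau$ are
\begin{equation}\label{eq:newton}
\left\{
\begin{aligned}
\int(m\,\partial_tu+N(u)-G)\cdot v\dd x+\int_\Gamma\tau\cdot[v]\dd S&=0&&\text{for all }v\in H_\cF,\\
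\tau\in P\,\cC(n),\qquad\tau\cdot[u]&=P\,g([u],n)&&\text{on }\Gamma.
\end{aligned}
\right.
\end{equation}
For $v$ supported in one floe, the first line is the balance of its momentum and angular momentum. The second line is the principle of maximal dissipation at the contacts. The initial value is the projection of $u_0$ onto $H_\cF$. We put
\[
\Phi_\cF(u):=\int_\Gamma P\,g([u],n)\dd S\quad\text{for }u\in H_\cF,
\]
and $\Phi_\cF:=\infty$ elsewhere on $H$. On $H_\cF$, this is the support function of the compact convex set of functionals $v\mapsto\int_\Gamma\tau\cdot[v]\dd S$ with $\tau\in P\cC(n)$. Weak solutions are strong in finite dimensions \cite[Proposition~3.8]{Bre}, so \eqref{eq:newton} is exactly \eqref{eq:ACP} with $\Phi=\Phi_\cF$.

\subsection{Main results}

We say that a sequence of floe fields $\cF_j$ \emph{generates} the yield set $K$ if, for all data, the solutions $u_j$ of \eqref{eq:newton} and the solution $u$ of \eqref{eq:continuum} satisfy
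\[
\max_{0\le t\le T}\|u_j(t)-u(t)\|_{\rL^2(\cO)}\to0 .
\]
In particular, the translational and angular velocities of the ship then converge uniformly.

\begin{thm}\label{thm:main}
Let $\cC$ be a contact law and $K$ a yield set. Then $K$ is generated by some sequence of floe fields if and only if, for all $\sigma\in\Sym$ and $\beta\in[0,1]$,
\begin{equation}\label{eq:condition}
\sigma n-\beta\,\cC(n)\subset\cC(n)\ \text{ for all unit vectors }n\quad\Longrightarrow\quad\sigma-\beta K\subset K .
\end{equation}
In this case, the floe fields can be chosen periodic, with floe diameters tending to zero.
\end{thm}

\begin{rmk}
For $\beta=0$, condition \eqref{eq:condition} says that $K$ contains the set
\[
K_\cC:=\{\sigma\in\Sym:\sigma n\in\cC(n)\text{ for all }n\}
\]
of stresses whose Mohr circle, with center $(\sI,0)$ and radius $\sII$, lies in $\cC$. The conditions with $\beta>0$ limit the asymmetry of $K$ in terms of that of $\cC$. Isotropy of $K$ is not assumed.
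\end{rmk}

\begin{cor}\label{cor:hibler}
\begin{enumerate}[(a)]
\item For the law \eqref{eq:rect}, the yield sets generated by floes are exactly those which contain $K_\cC$ and are symmetric about $-\frac r2\Id$. Hibler's set $\KH$ is among them if and only if
\[
r=1\quad\text{and}\quad\mu\le\frac1{1+e^2}.
\]
\item For the law \eqref{eq:coulomb}, they are exactly those $K$ which contain $K_\cC$ and $-r\Id-\frac12K$. Hibler's set $\KH$ is among them if and only if
\[
\frac12\le r\le\min\Big\{1,\frac{1+\sin\vartheta}{1+e^2\sin^2\vartheta}\Big\}.
\]
\end{enumerate}
\end{cor}

For Hibler's value $e=2$, the bound in (a) is $\mu\le\frac15$, and for $\vartheta=\pi/6$, the range in (b) is $\frac12\le r\le\frac34$.

Our second theorem concerns a given random geometry. For a floe $F$ with centroid $x_F$ and perimeter $\per F$, we introduce the scale-invariant quantities
\[
\gamma(F):=\sup_{0\ne\varrho\in\cR}\frac{|F|^{1/2}\|\varrho\|_{\rL^\infty(F)}}{\|\varrho\|_{\rL^2(F)}},\qquad\kappa(F):=\gamma(F)\,\frac{\diam F\,\per F}{|F|}.
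\]
Note that $1\le\gamma(F)\le\kappa(F)$ and $(\diam F)^2\le\kappa(F)|F|$. For a traction $\tau$ on $\Gamma$, let $\tau_F=\pm\tau$ on $\partial F$, with the plus sign where $n$ is the outer normal. We call $\tau$ \emph{balanced} if $\int_{\partial F}\tau_F\cdot\varrho\dd S=0$ for all floes $F$ and all $\varrho\in\cR$. The mean stress
\[
S_F(\tau):=\frac1{|F|}\int_{\partial F}\tau_F\otimes(x-x_F)\dd S
\]
is then symmetric. Finally, $F_x$ denotes the floe containing $x$.

\begin{thm}\label{thm:random}
Let $\cF$ be a stationary ergodic random floe field with $\E\,\kappa(F_0)^2<\infty$. Then, almost surely, the floe fields $\ell\cF$ generate as $\ell\to0$ the deterministic yield set
\[
\Khom(\cF):=\{\E\,S_{F_0}(\tau):\tau\text{ is stationary and balanced, }\tau\in\cC(n)\text{ on }\Gamma\}.
\]
The Poisson--Voronoi tessellation satisfies the assumptions. If $\cF$ is the Voronoi tessellation of a stationary ergodic point process and $\cC$ is given by \eqref{eq:coulomb}, then $\Khom(\cF)$ lies in the cone $\{\sI+\sII\cos\vartheta\le0\}$, which does not contain $\KH$.
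\end{thm}

\section{Auxiliary results}\label{sec:aux}

In this section, we collect the properties of $\Phi_K$ which we need, and we prove a convergence criterion for \eqref{eq:ACP}.

\subsection{The continuum dissipation}

For $\sigma\in\Sym$ and $u\in H\cap\BD(\R^2)$, we have
\begin{equation}\label{eq:ibp}
\int P\sigma:\mathrm{d}Eu=-\int\sigma\nabla P\cdot u\dd x .
\end{equation}
Using this for an interior point $\sigma$ of $K$, or for $\sigma=-p\Id$ together with \eqref{eq:g}, we obtain
\begin{equation}\label{eq:coercive}
|Eu|(\R^2)\le C_1\Phi(u)+C_2\|u\|_{\rL^1}\quad\text{for }\Phi=\Phi_K\text{ and }\Phi=\Phi_\cF,
\end{equation}
with positive constants independent of $\cF$. By Reshetnyak's theorem \cite[Theorem~2.38]{AFP}, $\Phi_K$ is therefore lower semicontinuous on $H$. Let $\cS$ be the space of all $v\in\rC_c^\infty(\cO;\R^2)$ which are rigid near $\overline{\cB}$. It is dense in $H$.

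\begin{lem}\label{lem:density}
Let $q\in\{2,3\}$ and $u\in H\cap\rL^q\cap\BD(\R^2)$. Then there are $v_k\in\cS$ with $v_k\to u$ in $\rL^q$ and $\limsup\Phi_K(v_k)\le\Phi_K(u)$.
\end{lem}

\begin{proof}
Choose $v_0\in\cS$ with $v_0=u$ on $\cB$, so that $w=u-v_0$ and $\eps(v_0)$ vanish outside $\cD$. Since $\partial\cD$ is Lipschitz, there are finitely many $0\le\varphi_i\in\rC_c^\infty(\R^2)$ with sum $1$ near $\overline{\cD}$, and shifted mollifiers $\zeta_{i,k}\ge0$ with supports shrinking to $0$, such that $(\overline{\cD}\cap\supp\varphi_i)+\supp\zeta_{i,k}\subset\cD$. Then $v_k:=v_0+\sum_i\zeta_{i,k}*(\varphi_iw)$ belongs to $\cS$ and tends to $u$ in $\rL^q$. Moreover,
\[
\eps(v_k)-\sum_i\zeta_{i,k}*(\varphi_iEu)=\eps(v_0)+\sum_i\zeta_{i,k}*\big(w\odot\nabla\varphi_i-\varphi_i\eps(v_0)\big)\to0\quad\text{in }\rL^1 .
\]
The claim follows from the sublinearity of $f_K$, Jensen's inequality and the continuity of $P$.
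\end{proof}

\subsection{Well-posedness and a convergence criterion}

We write $\Phi_j\to\Phi$ if
\begin{enumerate}[({M}1)]
\item $u_j\rightharpoonup u$ in $H$ implies $\Phi(u)\le\liminf\Phi_j(u_j)$, and
\item for $q\in\{2,3\}$, each $v\in H\cap\rL^q$ is the $\rL^q$-limit of some $v_j\in H$ with $\limsup\Phi_j(v_j)\le\Phi(v)$.
\end{enumerate}
This is Mosco convergence in both $H$ and $H\cap\rL^3$. Mosco convergence of proper, convex, lower semicontinuous functionals on a separable reflexive space is metrizable \cite[Section~3.5]{Att}, so the same is true of our notion.

We use two facts from \cite[Theorems~3.4 and~3.16]{Bre}. If $A$ is maximal monotone in a Hilbert space, then $u'+Au\ni z$ has a unique weak solution for every integrable $z$ and every initial value in $\overline{D(A)}$. If the resolvents $(I+\lambda A_j)^{-1}$ of maximal monotone operators converge pointwise to $(I+\lambda A)^{-1}$ for all $\lambda>0$, and if the initial values converge, then the weak solutions converge uniformly.

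\begin{prop}\label{prop:stability}
Problem \eqref{eq:ACP} has a unique weak solution for $\Phi=\Phi_K$ and for $\Phi=\Phi_\cF$. If $\Phi_{\cF_j}\to\Phi_K$ for every ice strength $P$, then $(\cF_j)$ generates $K$.
\end{prop}

\begin{proof}
In the orthonormal basis given by $w$ and $w^\perp$, the derivative of $w\mapsto|w|Rw$ has the quadratic form $|w|(2\xi_1^2\cos\theta+\xi_2^2\cos\theta+\xi_1\xi_2\sin\theta)\ge0$, where $\theta$ is the angle of $R$. Hence $N\colon X\to X'$ is monotone. For $z\in H$ and $\lambda>0$, the operator $B(v):=m(v-z)/\lambda+N(v)$ is thus bounded, continuous, monotone and coercive from $X$ to $X'$. Since $\Phi(u)\ge-C\|u\|_m$, the variational inequality
\begin{equation}\label{eq:VI}
\int B(u)\cdot(v-u)\dd x+\Phi(v)-\Phi(u)\ge0\quad\text{for all }v\in X
\end{equation}
has a solution \cite[Chapter~2, Theorem~8.5]{Lio}. It means that $z\in u+\lambda A_\Phi u$, so the monotone operator $A_\Phi$ is maximal. By the monotonicity of $N$, \eqref{eq:VI} implies
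\begin{equation}\label{eq:minty}
\lambda^{-1}\|v-u\|_m^2\le\int B(v)\cdot(v-u)\dd x+\Phi(v)-\Phi(u).
\end{equation}
For $v=z\in\rL^\infty\cap\dom\Phi$, the right-hand side is at most $C(1+\|z-u\|_m)$, so $u\to z$ as $\lambda\to0$. Consequently, $\overline{D(A_\Phi)}=\overline{\dom\Phi}$, which equals $H$ or $H_\cF$, respectively. This proves the first assertion.

Now let $u_j$ solve \eqref{eq:VI} for $\Phi_{\cF_j}$. The choice $v=0$ shows that $u_j$ is bounded in $X$ and that $\Phi_{\cF_j}(u_j)$ is bounded. Along a subsequence, $u_j\rightharpoonup u\in\dom\Phi_K$. Inserting the sequence from (M2) into \eqref{eq:minty} and using (M1), we find
\[
\lambda^{-1}\limsup_j\|v-u_j\|_m^2\le\int B(v)\cdot(v-u)\dd x+\Phi_K(v)-\Phi_K(u),\qquad v\in X.
\]
For $v=u$, this yields $u_j\to u$ in $H$. Replacing $v$ by $u+s(v-u)$, dividing by $s$ and letting $s\downarrow0$, we obtain \eqref{eq:VI} for $\Phi_K$. Hence the resolvents converge. The projections of $u_0$ onto $H_{\cF_j}$ converge to $u_0$ by (M2) and the density of $\cS$.
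\end{proof}

\section{Random floe fields}\label{sec:random}

In this section, we prove Theorem~\ref{thm:random}. The underlying probability space carries a measurable, measure-preserving, ergodic action $(\theta_y)_{y\in\R^2}$, and $\Gamma$ is a random closed set with $\Gamma(\theta_y\omega)=\Gamma(\omega)-y$. A measurable function is stationary if $\psi(\theta_y\omega,x)=\psi(\omega,x+y)$. We orient $\Gamma$ by choosing $n$ in a fixed half-open half circle. For stationary $\psi$ on $\Gamma$, we set
\[
\langle\psi\rangle:=\E\int_{\Gamma\cap[0,1)^2}\psi\dd S ,
\]
which is the integral with respect to a $\sigma$-finite measure, the Palm measure. A sum over floes can be written as $\sum_F\chi(F)=\int\chi(F_x)|F_x|^{-1}\dd x$. Together with stationarity and Fubini's theorem, this gives
\begin{equation}\label{eq:campbell}
\E\sum_F\chi(F)=\E\,\frac1{|F_0|}\int\chi(F_0+x)\dd x,\qquad\langle\psi_F+\psi_{F'}\rangle=\E\,\frac1{|F_0|}\int_{\partial F_0}\psi_{F_0}\dd S
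\end{equation}
for $\chi\ge0$ and for nonnegative or integrable stationary families $\psi_F$ on $\partial F$. Here $F,F'$ are the two floes adjacent to a point of $\Gamma$. In particular, $\langle\diam F+\diam F'\rangle<\infty$.

By the ergodic theorem \cite[Section~12.2]{DVJ}, if $\langle|\psi|\rangle<\infty$, then almost surely
\begin{equation}\label{eq:ergodic}
\ell\int_{\ell\Gamma}\varphi(x)\psi(x/\ell)\dd S\to\langle\psi\rangle\int\varphi\dd x\quad\text{for all }\varphi\in\rC_c(\R^2).
\end{equation}
The analogous statement holds for integrable stationary functions on $\R^2$.

\begin{lem}\label{lem:size}
Almost surely, for every bounded set, the largest diameter $d_\ell$ of the floes of $\ell\cF$ meeting this set tends to zero as $\ell\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:campbell}, the expected number of $F\in\cF$ with $\diam F\ge\eta\dist(0,F)$ is at most $\pi(1+1/\eta)^2\,\E\,\kappa(F_0)$. Almost surely, there are thus finitely many such floes for every rational $\eta>0$, and so $\limsup d_\ell\le C\eta$.
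\end{proof}

Let $y$ be the function equal to $x_F$ on each floe $F$. Let $\cW$ be the space of stationary piecewise rigid fields $w$ with $\sup_F|w|\le C\diam F$ for all $F$ and some deterministic $C$. The jumps $[y]$ and $[w]$ are stationary and integrable.

\begin{lem}\label{lem:cell}
The set $K=\Khom(\cF)$ is a yield set containing $K_\cC$, and
\begin{equation}\label{eq:cell}
f_K(\eps)=\inf_{w\in\cW}\big\langle g(\eps[y]+[w],n)\big\rangle .
\end{equation}
\end{lem}

\begin{proof}
The stationary tractions with $\tau\in\cC(n)$ form a convex, weak$^*$ compact subset of $\rL^\infty$ of the Palm measure. Since $[y]=(x-x_F)-(x-x_{F'})$, formula \eqref{eq:campbell} yields
\[
\langle\tau\otimes[y]\rangle=\E\,S_{F_0}(\tau),\qquad\langle\tau\cdot[w]\rangle=-\E\,\frac1{|F_0|}\int_{\partial F_0}\tau_{F_0}\cdot w_{F_0}\dd S .
\]
The second expression vanishes for all $w\in\cW$ if and only if $\tau$ is balanced. For the forward implication, take as $w_F$ the sum of $\diam F$ times the direction of the total force on $F$ and of $(x-x_F)^\perp$ times the sign of the total torque. Hence $K$ is convex and compact. By the minimax theorem,
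\[
\inf_w\max_\tau\big\langle\tau\cdot(\eps[y]+[w])\big\rangle=\max_{\tau\text{ balanced}}\E\,S_{F_0}(\tau):\eps,
\]
which is \eqref{eq:cell}. For $\sigma\in K_\cC$, the traction $\sigma n$ is balanced with $S_F=\sigma$. Thus $K\supset K_\cC$, and $K_\cC$ contains $0$ and a neighborhood of $-p\Id$.
\end{proof}

\begin{prop}\label{prop:mosco}
Let $K=\Khom(\cF)$. Almost surely, $\Phi_{\ell\cF}\to\Phi_K$ as $\ell\to0$ for every $P$.
\end{prop}

\begin{proof}
Fix a dense sequence $\sigma_i$ in $K$ with corresponding balanced tractions $\tau_i$, and a minimizing sequence in \eqref{eq:cell} for each rational $\eps$. We apply the ergodic theorem only to countably many functions built from these and from $\kappa$ and $[y]$. The exceptional null set is therefore independent of $P$ and of the velocities below.

\emph{Proof of (M1).} Let $u_\ell\rightharpoonup u$ in $H$ with $\Phi_{\ell\cF}(u_\ell)$ bounded. By \eqref{eq:coercive} and the compact embedding of $\BD$ into $\rL^1$ on bounded sets \cite{Tem}, we have $u\in\BD(\R^2)$ and $u_\ell\to u$ in $\rL^1$. Let $\varphi\in\rC_c^\infty(\R^2)$ and $\tau=\tau_i(\cdot/\ell)$. We claim that
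\begin{equation}\label{eq:divcurl}
\int_{\ell\Gamma}\varphi\,\tau\cdot[u_\ell]\dd S\to\int\varphi\,\sigma_i:\mathrm{d}Eu .
\end{equation}
The left-hand side equals $-\int z_\ell\cdot u_\ell\dd x$, where $z_\ell$ is the piecewise rigid field determined by
\[
\int_Fz_\ell\cdot\varrho\dd x=\int_{\partial F}\varphi\,\tau_F\cdot\varrho\dd S=\int_{\partial F}(\varphi-\varphi(x_F))\,\tau_F\cdot\varrho\dd S,\qquad F\in\ell\cF,\ \varrho\in\cR .
\]
For small $\ell$, it is supported in a fixed ball by Lemma~\ref{lem:size}. The definitions of $\gamma$ and $\kappa$ and Taylor's formula give
\begin{gather*}
\|z_\ell\|_{\rL^2(F)}\le C\kappa(F)|F|^{1/2},\qquad\|z_\ell\|_{\rL^\infty(F)}\le C\kappa(F)^2,\\
\Big|\frac1{|F|}\int_Fz_\ell\dd x-S_F(\tau)\nabla\varphi(x_F)\Big|\le Cd_\ell\,\kappa(F).
\end{gather*}
By the ergodic theorem, $z_\ell$ is bounded in $\rL^2$. Testing with Lipschitz functions, which vary by $O(d_\ell)$ on each floe, we see that $z_\ell\rightharpoonup\sigma_i\nabla\varphi$. Treating the floes with $\kappa\le L$ and those with $\kappa>L$ separately, we further get
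\[
\limsup_{\ell\to0}\Big|\int z_\ell\cdot(u_\ell-u)\dd x\Big|\le CL^2\lim_{\ell\to0}\|u_\ell-u\|_{\rL^1}+C\big(\E\,\kappa(F_0)^2\mathbf 1_{\{\kappa(F_0)>L\}}\big)^{1/2}
\]
for every integer $L$. Letting $L\to\infty$ proves \eqref{eq:divcurl}.

Take finitely many $0\le\varphi_i\in\rC_c^\infty(\R^2)$ with $\sum_i\varphi_i\le P$. As $\cC$ is convex and contains $0$, we have $\sum_i\varphi_i\tau_i(\cdot/\ell)\in P\cC(n)$. Hence
\[
\liminf_{\ell\to0}\Phi_{\ell\cF}(u_\ell)\ge\sum_i\int\varphi_i\,\sigma_i:\mathrm{d}Eu .
\]
Since $f_K(\eps)=\sup_i(\sigma_i:\eps)^+$, the supremum of the right-hand side over all such families is $\Phi_K(u)$, see \cite[Lemma~2.35]{AFP}.

\emph{Proof of (M2).} By Lemma~\ref{lem:density}, it suffices to consider $v\in\cS$. Let $\eta>0$. Choose a finite smooth partition of unity $\chi_i$ on the range of $\eps(v)$, where $\chi_i$ is supported within distance $\eta$ of a rational matrix $\eps_i$, and where $\eps_0=0$ and $\chi_0=1$ near $0$. Let $w_i\in\cW$ attain \eqref{eq:cell} for $\eps_i$ up to $\eta$, with $w_0=0$, and put $\psi_i:=\chi_i(\eps(v))$. On $F\in\ell\cF$, define
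\[
v_\ell(x):=v(x_F)+(\nabla v-\eps(v))(x_F)\,(x-x_F)+\ell\sum_i\psi_i(x_F)\,w_i(x/\ell).
\]
This field is piecewise rigid and tends to $v$ uniformly. For small $\ell$, it equals $v$ on the floes meeting $\cB$ or $\R^2\setminus\cO$, so $v_\ell\in H_{\ell\cF}$. On $F$, we have
\[
v_\ell(x)=v(x)-\eps(v)(x)(x-x_F)+\ell\sum_i\psi_i(x)w_i(x/\ell)+O\big((\diam F)^2\big).
\]
Taking jumps and using the sublinearity of $g$, we arrive at
\[
g([v_\ell],n)\le\ell\sum_i\psi_i(x)\Big(g(\eps_i[y]+[w_i],n)+C\eta|[y]|\Big)(x/\ell)+C(\diam F)^2+C(\diam F')^2 .
\]
The last two terms contribute at most $Cd_\ell\sum_F\kappa(F)|F|$ to the dissipation, where the sum is over the floes meeting $\cO$. This tends to zero. By \eqref{eq:ergodic}, $\limsup\Phi_{\ell\cF}(v_\ell)\le\Phi_K(v)+C\eta$ with $C$ independent of $\eta$, and a diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
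The first assertion follows from Propositions~\ref{prop:stability} and~\ref{prop:mosco}.

For convex $F$, the ratio defining $\gamma(F)$ is bounded by an absolute constant, even for all affine fields. This follows from affine invariance and John's theorem. If $F$ contains a disc of radius $s$, then $|F|\ge\frac s2\per F$, and thus $|F|\kappa(F)^2\le C(\diam F)^3/s$. Now $\E\,\kappa(F_0)^2$ is a multiple of the mean of $|F|\kappa(F)^2$ for the typical cell \cite[Section~10.4]{SW}. For the typical Poisson--Voronoi cell, $\diam F$ has moments of all orders, and $s$ can be taken as half the distance from its nucleus to the nearest other one. Then $s^{-3/2}$ is integrable, and H\"older's inequality verifies the moment condition.

Finally, consider a Voronoi tessellation with nuclei $\xi_F$, and let $\eps$ have the eigenvalues $\frac12(1\pm\cos\vartheta)$. For $w_F=\eps(\xi_F-x_F)$, the jump $\eps[y]+[w]$ is a positive multiple of $\eps n$. For the law \eqref{eq:coulomb},
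\[
g(\eps n,n)=r\big(-n\cdot\eps n+\tan\vartheta\,|n^\perp\cdot\eps n|\big)^+\le\frac r2\big(-1+\cos\vartheta\sqrt{1+\tan^2\vartheta}\,\big)^+=0 .
\]
By \eqref{eq:cell}, $\sigma:\eps\le0$ for all $\sigma\in\Khom(\cF)$. Choosing $\eps$ with the same ordered eigenvectors as $\sigma$ gives $\sI+\sII\cos\vartheta\le0$. On the other hand, $f_{\KH}(\eps)>0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first show that \eqref{eq:condition} is necessary. The converse takes three steps. In Subsection~\ref{ssec:hinges}, we obtain hinges as limits of serrated contacts. In Subsection~\ref{ssec:linkages}, we assemble them into linkages which impose arbitrary linear relations between the floes meeting at a vertex. In Subsection~\ref{ssec:slips}, these relations are used to select the slips which produce $K$.

\subsection{Necessity}

\begin{prop}\label{prop:necessary}
If a sequence $(\cF_j)$ generates $K$, then \eqref{eq:condition} holds.
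\end{prop}

\begin{proof}
We take $m=1$, $N=0$, $u_0=0$, $T=1$ and an arbitrary $P$, and we write $\Phi_j=\Phi_{\cF_j}$. Let $(\sigma,\beta)$ satisfy the premise of \eqref{eq:condition}. In terms of support functions, this means that
\begin{equation}\label{eq:premise}
\sigma n\cdot b+\beta g(-b,n)\le g(b,n)\quad\text{for all }b\text{ and }n .
\end{equation}
In view of \eqref{eq:ibp}, it follows that
\begin{equation}\label{eq:reverse}
\Phi_j(v)\ge-\int\sigma\nabla P\cdot v\dd x+\beta\Phi_j(-v),\qquad v\in H_{\cF_j}.
\end{equation}

Let $\sigma'\in K$ and $G=-\sigma'\nabla P$. By \eqref{eq:ibp}, $\int G\cdot v\le\Phi_K(v)$ for all $v\in H$, so the solution of \eqref{eq:continuum} is zero. The floe velocities $u_j$ therefore satisfy $\eta_j:=\|u_j(1)\|_{\rL^2}\to0$. By \eqref{eq:newton}, $\int(G-\partial_tu_j)\cdot v\le\Phi_j(v)$, and integration in time gives $\Phi_j(v)\ge\int G\cdot v-\eta_j\|v\|_{\rL^2}$. We apply this to $-v$ and insert it into \eqref{eq:reverse} to obtain
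\[
\Phi_j(v)\ge\int G'\cdot v\dd x-\eta_j\|v\|_{\rL^2},\qquad G':=-(\sigma-\beta\sigma')\nabla P .
\]
The floe velocities $\tilde u_j$ for the force $G'$ thus fulfill
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\tilde u_j\|_{\rL^2}^2=\int G'\cdot\tilde u_j\dd x-\Phi_j(\tilde u_j)\le\eta_j\|\tilde u_j\|_{\rL^2},
\]
and they tend to zero. Hence the solution of \eqref{eq:continuum} for the force $G'$ is zero as well. A rest point of the semigroup generated by a maximal monotone operator is a zero of this operator, so $\Pi G'\in A_{\Phi_K}0$. By \eqref{eq:A}, this yields
\[
\int P(\sigma-\beta\sigma'):\eps(v)\dd x\le\int Pf_K(\eps(v))\dd x\quad\text{for all }v\in\cS\text{ and all }P.
\]
Given $\eps\in\Sym$, choose $v$ with $v(x)=\eps x$ on a disc in $\cD$, and let $P$ tend to a nonzero, nonnegative function supported in this disc. Then $(\sigma-\beta\sigma'):\eps\le f_K(\eps)$, which shows that $\sigma-\beta\sigma'\in K$.
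\end{proof}

\subsection{Periodic floe fields and hinges}\label{ssec:hinges}

A $\Z^2$-periodic floe field $\cF$ becomes stationary and ergodic after a uniformly distributed translation, and $\kappa$ is bounded. Thus $\Khom(\cF)$ is defined. Our goal is the following result.

\begin{prop}\label{prop:periodic}
Every yield set $K$ satisfying \eqref{eq:condition} is a Hausdorff limit of sets $\Khom(\cF_j)$ with $\Z^2$-periodic floe fields $\cF_j$.
\end{prop}

If we replace $\cC$ by $\cC+(p,0)$ and $K$ by $K+p\Id$, then every $\Khom(\cF)$ is translated by $p\Id$. Condition \eqref{eq:condition} is preserved, with $\sigma+(1+\beta)p\Id$ in place of $\sigma$. Until the end of Subsection~\ref{ssec:slips}, we may therefore assume that $p=0$, so that
\begin{equation}\label{eq:normalized}
c|b|\le g(b,n)\le C|b| .
\end{equation}

Let $\cU(\cF)$ be the finite-dimensional space of piecewise rigid fields $u$ such that $u(x)-Ax$ is $\Z^2$-periodic for some matrix $A$. We denote the symmetric part of $A$ by $Mu$. The jumps of $u$ are periodic, and we set
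\[
W(u):=\int_{\Gamma/\Z^2}g([u],n)\dd S,\qquad\|u\|:=\int_{\Gamma/\Z^2}|[u]|\dd S .
\]
Then $\|\cdot\|$ is a norm on $\cU(\cF)/\cR$, and it is comparable to $W$. For a subspace $V$ with $\cR\subset V\subset\cU(\cF)$ and $MV=\Sym$, we introduce the sublinear function
\[
f_V(\eps):=\min\{W(u):u\in V,\ Mu=\eps\}.
\]
Up to rigid motions, the elements of $\cU(\cF)$ with $Mu=\eps$ are the fields $\eps y+w$ with periodic, piecewise rigid $w$. By \eqref{eq:cell}, $f_{\cU(\cF)}$ is thus the support function of $\Khom(\cF)$. Let $\cA$ be the closure of the set of all $f_{\cU(\cF)}$ under locally uniform convergence. For finite sublinear functions, this convergence is equivalent to pointwise convergence and to Hausdorff convergence of the associated sets. We have to show that $f_K\in\cA$.

We call $u$ \emph{hinged} at a point $z$ if $u_F(z)$ is the same for all floes $F$ with $z\in\overline F$.

\begin{lem}\label{lem:hinge}
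Let $\cF$ be periodic, let $Z\subset\Gamma$ be periodic and locally finite, and let $V$ consist of all $u\in\cU(\cF)$ which are hinged at every point of $Z$. If $MV=\Sym$, then $f_V\in\cA$.
\end{lem}

\begin{proof}
Near $z\in Z$, the set $\Gamma$ consists of finitely many segments $I$ issuing from $z$. The jump across $I$ is a rigid field $[u]_I$, and $V$ is the zero set of the seminorm
\[
J(u):=\sum_{z\in Z/\Z^2}\sum_I\big|[u]_I(z)\big| .
\]
Let $L$ be large. On each $I$, choose a subsegment at distances between $\frac12L^{-2}$ and $L^{-2}$ from $z$, and replace it, periodically, by a sawtooth graph over it of length $L$. With sufficiently many teeth, the graph is so flat that it stays within distance $2L^{-2}$ of $z$ and meets no other part of the interface. We obtain a floe field $\cF_L$ whose floes correspond to those of $\cF$. This identifies $\cU(\cF_L)$ with $\cU(\cF)$ and preserves $M$.

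On each sawtooth, the jump differs from $[u]_I(z)$ by at most $CL^{-2}\|u\|$. By \eqref{eq:normalized}, the dissipation $W_L$ of $\cF_L$ therefore satisfies
\[
W(u)+cLJ(u)-CL^{-1}\|u\|\le W_L(u)\le W(u)+CLJ(u)+CL^{-1}\|u\| .
\]
The upper bound gives $\limsup f_{\cU(\cF_L)}\le f_V$. If $u_L$ minimizes $W_L$ subject to $Mu_L=\eps$, then the lower bound shows that $\|u_L\|$ is bounded and $J(u_L)\to0$. Every limit point of $u_L$ modulo $\cR$ lies in $V$, whence $\liminf W_L(u_L)\ge f_V(\eps)$.
\end{proof}

\subsection{Linkages}\label{ssec:linkages}

In this subsection, $\cF$ is a periodic floe field whose interface is a union of lines, so that its floes are convex polygons. A \emph{vertex constraint} at an intersection $z$ of these lines is a linear functional on $\cU(\cF)$ of the form
\begin{equation}\label{eq:vertex}
\Lambda(u)=\sum_{i=1}^ld_i\cdot u_{F_i}(z),\qquad d_i\in\R^2\setminus\{0\},\quad\sum_{i=1}^ld_i=0,
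\end{equation}
where $F_1,\dots,F_l$ are floes with corner $z$, not necessarily distinct.

\begin{lem}\label{lem:linkage}
Let $V$ be the common kernel of finitely many vertex constraints. If $MV=\Sym$, then $f_V\in\cA$.
\end{lem}

\begin{proof}
We may assume that the constraints are linearly independent. Since \eqref{eq:vertex} does not change under a lattice translation of $z$ and the $F_i$, we may also assume that their vertices lie in $[0,1)^2$. We will modify $\cF$ in the squares $z+\delta Q$ and their lattice translates, where $Q=(-1,1)^2$ and $\delta$ is small. For a floe $F$ with corner $z$, let $\Sigma_F$ be the open cone such that $F$ coincides with $z+\Sigma_F$ near $z$.

\emph{Step 1: A framework for one constraint.} We use the funicular polygon of graphic statics. Given \eqref{eq:vertex}, choose $s_0\in\R^2$ such that the vectors $s_i:=s_0+d_1+\dots+d_i$ satisfy $\det(s_{i-1},d_i)\ne0$ for $1\le i\le l$. This excludes finitely many lines, and $s_l=s_0$. Choose nodes $\alpha_0,\dots,\alpha_{l+1}$ and $\alpha_1',\dots,\alpha_l'$ in $Q$ with
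\[
\alpha_{i+1}-\alpha_i\in\R s_i\setminus\{0\}\quad(0\le i\le l),\qquad\alpha_i'-\alpha_i\in\R d_i\setminus\{0\}\quad(1\le i\le l),
\]
and join each of these pairs by a bar. In addition, join $\alpha_i'$ by two nonparallel bars to two further nodes on $\partial Q\cap\Sigma_{F_i}$, called anchors. Attach $\alpha_0$ and $\alpha_{l+1}$ in the same way to anchors on $\partial Q\cap\Sigma_{F_1}$.

Let $u\in\cU(\cF)$. We call velocities $w(\alpha)\in\R^2$ of the nodes \emph{admissible} if $w(\alpha)=u_F(z+\delta\alpha)$ at each anchor $\alpha\in\Sigma_F$, and if $(w(\alpha)-w(\tilde\alpha))\cdot(\alpha-\tilde\alpha)=0$ for each bar with endpoints $\alpha,\tilde\alpha$. A rigid field stretches no bar, so the conditions for the anchor bars are equivalent to
\[
w(\alpha_i')=u_{F_i}(z+\delta\alpha_i'),\quad w(\alpha_0)=u_{F_1}(z+\delta\alpha_0),\quad w(\alpha_{l+1})=u_{F_1}(z+\delta\alpha_{l+1}).
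\]
For $i=1,\dots,l$, the conditions $s_{i-1}\cdot w(\alpha_i)=s_{i-1}\cdot w(\alpha_{i-1})$ and $d_i\cdot w(\alpha_i)=d_i\cdot w(\alpha_i')$ then determine $w(\alpha_i)$ uniquely. Their sum reads
\[
s_i\cdot w(\alpha_i)=s_{i-1}\cdot w(\alpha_{i-1})+d_i\cdot w(\alpha_i').
\]
Hence the only remaining condition, $s_l\cdot w(\alpha_l)=s_l\cdot w(\alpha_{l+1})$, takes the form
\[
\Lambda^\delta(u):=\sum_{i=1}^ld_i\cdot u_{F_i}(z+\delta\alpha_i')+s_0\cdot\big(u_{F_1}(z+\delta\alpha_0)-u_{F_1}(z+\delta\alpha_{l+1})\big)=0 .
\]
So admissible velocities exist if and only if $\Lambda^\delta(u)=0$. They are then bounded by $C|u|$, where $|\cdot|$ is a fixed norm on $\cU(\cF)$ and $C$ is independent of $\delta$. Clearly, $\Lambda^\delta\to\Lambda$ as $\delta\to0$. Let $V_\delta$ be the common kernel of all the perturbed constraints $\Lambda^\delta$. It contains $\cR$, again because a rigid field stretches no bar.

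\emph{Step 2: Removal of crossings.} We place the frameworks belonging to one vertex such that the lines supporting the bars are distinct, each node lies only on the lines of its own bars, and no three lines meet except at a node. To this end, we treat one framework after the other and choose successively $\alpha_0,\dots,\alpha_{l+1}$, $\alpha_1',\dots,\alpha_l'$ and the anchors. With $\alpha_0$, we draw the line through it in direction $s_0$. With $\alpha_i$, $1\le i\le l$, we draw the lines in directions $s_i$ and $d_i$, and with an anchor, we draw the line of its bar. A new node has to avoid all earlier nodes and all earlier lines other than the one on which it is to be placed. A new line has to avoid all earlier nodes and intersection points other than the endpoints of its bar. For $\alpha_0$, this excludes finitely many lines. Every other node varies in a segment, in which only finitely many positions are excluded. For $\alpha_i$, this is because $s_i$ and $d_i$ are transversal to $s_{i-1}$.

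Now declare each crossing of two bars to be a node, and subdivide both bars there. The four new conditions hold if and only if the two old ones hold and the velocity of the new node has prescribed components in two independent directions. Thus the conclusions of Step~1 remain valid. We have obtained a plane graph in $\overline Q$ which is independent of $\delta$ and meets $\partial Q$ only in the anchors.

\emph{Step 3: From bars to floes.} Surround each node by a small square, intersected with $Q$. Divide this square among the bars ending at the node by bisecting the angles between consecutive bars. At an anchor, the single bar receives all of it. For each bar, the interior of the union of its two closed pieces and a thin closed rhombus with the bar as its diagonal is a floe. These \emph{bar floes} are disjoint and lie in $Q$ if the squares are small and the rhombi are thin enough. The components of $Q$ minus their closures are also floes, which we call \emph{fillers}.

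Remove the squares $z+\delta\overline Q$ from the old floes, insert the scaled bar floes and fillers, and continue periodically. This defines a floe field $\cF_\delta$. An interior node touches precisely the floes of its bars. An anchor in $\Sigma_F$ touches precisely its bar floe and the old floe $F$. Let $V_\delta'$ consist of all $u'\in\cU(\cF_\delta)$ which are hinged at all nodes, and let $W'$ be the dissipation of $\cF_\delta$.

If $u'\in V_\delta'$, then its rigid motions on the old floes define some $u\in\cU(\cF)$ with $Mu=Mu'$, and its values at the nodes are admissible. Hence $u\in V_\delta$. The old interfaces have only been shortened by $O(\delta)$ and $g\ge0$, so
\begin{equation}\label{eq:lower}
W'(u')\ge W(u)-C\delta\|u\| .
\end{equation}
Conversely, let $u\in V_\delta$. The admissible velocities of the two endpoints of a bar extend to a unique rigid field, which we assign to the bar floe. Its angular velocity is at most $C|u|/\delta$, so it is bounded by $C|u|$ on $z+\delta\overline Q$. To the fillers, we assign the rigid field of one old floe with corner $z$. Continuing by $u'(x+k)=u'(x)+Ak$ for $k\in\Z^2$, with the matrix $A$ of $u$, we obtain $u'\in V_\delta'$ with $Mu'=Mu$. The new interfaces have length $O(\delta)$ per period, so
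\begin{equation}\label{eq:upper}
W'(u')\le W(u)+C\delta|u| .
\end{equation}

\emph{Step 4: The limit $\delta\to0$.} The linear map formed by $M$ and the constraints is surjective, since the constraints are independent and $MV=\Sym$. For small $\delta$, the map formed by $M$ and the perturbed constraints thus has a uniformly bounded right inverse. Consequently, each $u\in V$ is a limit of fields $u_\delta\in V_\delta$ with $Mu_\delta=Mu$. In particular, $MV_\delta'=\Sym$, so $f_{V_\delta'}\in\cA$ by Lemma~\ref{lem:hinge}, and \eqref{eq:upper} gives $\limsup f_{V_\delta'}\le f_V$. If $u_\delta'$ attains $f_{V_\delta'}(\eps)$, then the associated $u_\delta\in V_\delta$ are bounded modulo $\cR$ by \eqref{eq:lower}. Their limit points lie in $V$, and \eqref{eq:lower} yields $\liminf f_{V_\delta'}(\eps)\ge f_V(\eps)$. As $\cA$ is closed, $f_V\in\cA$.
\end{proof}

\subsection{Slip mechanisms}\label{ssec:slips}

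Let $K$ satisfy \eqref{eq:condition}. The case $\beta=0$ and \eqref{eq:normalized} show that $K$ contains a neighborhood of $0$, so $f_K(\eps)>0$ for $\eps\neq0$. The full condition enters through the next lemma.

\begin{lem}\label{lem:separation}
For every $\eps\in\Sym$, the triple $(\eps,f_K(\eps),f_K(-\eps))$ is a limit of triples
\[
\Big(\sum_\nu b_\nu\odot n_\nu,\ \sum_\nu g(b_\nu,n_\nu),\ \sum_\nu g(-b_\nu,n_\nu)-s\Big)
\]
with finite sums, $b_\nu\in\R^2$, $|n_\nu|=1$ and $s\ge0$.
\end{lem}

\begin{proof}
These triples form a convex cone. If the claim fails, then there is a vector $(\sigma,-\lambda,\beta)$ whose inner product is nonpositive with all of them and positive with $(\eps,f_K(\eps),f_K(-\eps))$. The first property means that $\beta\ge0$ and
\[
\sigma n\cdot b+\beta g(-b,n)\le\lambda g(b,n)\quad\text{for all }b\text{ and }n .
\]
Adding the inequalities for $b$ and $-b$, we find $\beta\le\lambda$. If $\lambda=0$, then $\beta=0$ and $\sigma=0$, which is impossible. So we may take $\lambda=1$, and we arrive at \eqref{eq:premise}. By \eqref{eq:condition}, $\sigma-\beta K\subset K$, and thus $\sigma:\eps+\beta f_K(-\eps)\le f_K(\eps)$. This contradicts the second property.
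\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Let $\eta>0$ be small. We apply Lemma~\ref{lem:separation} to each element of a finite $\eta$-net in the unit sphere of $\Sym$. This provides finitely many disjoint finite index sets $I_j$ and pairs $(b_\nu,n_\nu)$ such that the quantities
\[
\eps_j:=\sum_{\nu\in I_j}b_\nu\odot n_\nu,\qquad c_j^\pm:=\sum_{\nu\in I_j}g(\pm b_\nu,n_\nu)
\]
have the following properties: $\eps_j$ is at distance less than $\eta$ from the $j$-th point of the net, and
\begin{equation}\label{eq:costs}
(1-\eta)f_K(\eps_j)<c_j^+<(1+\eta)f_K(\eps_j),\qquad c_j^->(1-\eta)f_K(-\eps_j).
\end{equation}
These conditions are open. After a small perturbation, $n_\nu=k_\nu/|k_\nu|$ with pairwise nonparallel primitive vectors $k_\nu\in\Z^2$, and $b_\nu$ and $n_\nu$ are linearly independent for each $\nu$.

Let $\cF$ be the periodic floe field cut out by the families of lines $\{x:k_\nu\cdot x\in\Z\}$. Each family has a line through the origin, and the $\nu$-th family has length $|k_\nu|$ per period. The fields
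\[
u_j(x):=\sum_{\nu\in I_j}|k_\nu|^{-1}\lfloor k_\nu\cdot x\rfloor\,b_\nu
\]
belong to $\cU(\cF)$ and satisfy $Mu_j=\eps_j$. They jump on different lines, so
\begin{equation}\label{eq:additive}
W\Big(\sum_j\lambda_ju_j\Big)=\sum_j\big(\lambda_j^+c_j^++\lambda_j^-c_j^-\big),\qquad\lambda_j\in\R,
\end{equation}
where $\lambda^\pm=\max\{\pm\lambda,0\}$. Put $V:=\cR+\operatorname{span}\{u_j\}$. Then $MV=\Sym$ for small $\eta$.

We claim that $V$ is the common kernel of finitely many vertex constraints. Consider a vertex $z$ on a line of the $\nu$-th family. We require that the jumps across the two edges of this line which end at $z$ have the same value at $z$, and that this value is a multiple of $b_\nu$. At $z=0$, we require in addition that the factor is the same for all $\nu$ in the same set $I_j$. These requirements are of the form \eqref{eq:vertex}, they are finite in number by periodicity, and the elements of $V$ satisfy them.

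Conversely, let $u\in\cU(\cF)$ satisfy them. The jump across an edge of the $\nu$-th family is a rigid field, so the difference of its values at the two endpoints is parallel to $n_\nu$. This difference is also parallel to $b_\nu$, and hence it vanishes. The jump is therefore constant on each edge, and then along each line. As $k_\nu$ is primitive, all lines of the family are lattice translates of the one through $0$. Thus the jump equals $\lambda_\nu b_\nu$ on the entire family, where $\lambda_\nu$ depends only on the set $I_j$ containing $\nu$. Since the jump of $u_j$ across this family is $|k_\nu|^{-1}b_\nu$, we fix the normalization of the factors at $z=0$ by measuring them relative to $|k_\nu|^{-1}b_\nu$ instead of $b_\nu$, here and in the preceding paragraph. Then the jump of $u$ is $\lambda_j|k_\nu|^{-1}b_\nu$ for $\nu\in I_j$, so $u-\sum_j\lambda_ju_j$ has no jumps and lies in $\cR$. This proves the claim.

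By Lemma~\ref{lem:linkage}, $f_V\in\cA$. From \eqref{eq:costs}, \eqref{eq:additive} and the sublinearity of $f_K$, we deduce $f_V\ge(1-\eta)f_K$ and $f_V(\eps_j)\le(1+\eta)f_K(\eps_j)$. The convex set with support function $f_V$ thus lies between
\[
(1-\eta)K\qquad\text{and}\qquad\{\sigma:\sigma:\eps_j\le(1+\eta)f_K(\eps_j)\text{ for all }j\}.
\]
Both sets converge to $K$ as $\eta\to0$, so $f_K\in\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:hibler}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. Conversely, let $K$ satisfy \eqref{eq:condition}, and let $K_j=\Khom(\cF_j)\to K$ be as in Proposition~\ref{prop:periodic}. We have $|\Phi_{K_j}(u)-\Phi_K(u)|\le o(1)|Eu|(\R^2)$, and \eqref{eq:coercive} holds uniformly in $j$ because $K_j\supset K_\cC$. Hence $\Phi_{K_j}\to\Phi_K$ for every $P$. By Proposition~\ref{prop:mosco}, we may translate $\cF_j$ such that $\Phi_{\ell\cF_j}\to\Phi_{K_j}$ as $\ell\to0$ for every $P$.

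Fix a countable set of ice strengths which is dense among all of them with respect to uniform convergence on $\overline{\cO}$. By metrizability, there are $\ell_j\to0$ such that the floe diameters of $\ell_j\cF_j$ tend to zero and $\Phi_{\ell_j\cF_j}\to\Phi_K$ for each $P$ in this set. Since $g\ge0$ and $f_K\ge0$, the bounds $(1-\eta)P'\le P\le(1+\eta)P'$ on $\overline{\cO}$ imply the same bounds for all the functionals involved. The convergence therefore holds for every $P$, and $(\ell_j\cF_j)$ generates $K$ by Proposition~\ref{prop:stability}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hibler}]
Let $(-p,0)$ be the centroid of $\cC$, so that $p=r/2$ in (a) and $p=2r/3$ in (b). Put $\tilde\cC=\cC+(p,0)$ and $\tilde K=K+p\Id$, and let $\beta_0=1$ in (a) and $\beta_0=\frac12$ in (b). Then
\[
s-\beta\tilde\cC\subset\tilde\cC\quad\Longleftrightarrow\quad\beta\le\beta_0\ \text{ and }\ s\in(1-\beta/\beta_0)\tilde\cC .
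\]
In (a), this follows from $\tilde\cC=-\tilde\cC$. In (b), the triangle $\tilde\cC$ is given by three inequalities $L_i\le1$ with linear forms satisfying $L_1+L_2+L_3=0$ and $\min_{\tilde\cC}L_i=-2$, so the inclusion means that $L_i(s)\le1-2\beta$ for $i=1,2,3$. Condition \eqref{eq:condition} thus becomes
\[
(1-\beta/\beta_0)(K_\cC+p\Id)-\beta\tilde K\subset\tilde K\quad\text{for }0\le\beta\le\beta_0 .
\]
By convexity, it suffices to take $\beta=0$ and $\beta=\beta_0$. This gives the stated descriptions of the generated sets.

It remains to check them for $\KH$. In (a), the symmetry forces $r=1$. Then $K_\cC$ is given by $\sII\le\mu$ and $|\sI+\frac12|+\sII\le\frac12$. It lies in $\KH$ if and only if $(\frac12-\mu')^2+e^2\mu'^2\le\frac14$ for $\mu'=\min\{\mu,\frac12\}$. As $e>1$, this is equivalent to $\mu\le1/(1+e^2)$.

In (b), $K_\cC$ corresponds to the triangle in the $(\sI,\sII)$-plane with the vertices $(0,0)$, $(-r,0)$ and $\frac r{1+\sin\vartheta}(-1,\sin\vartheta)$. They belong to the ellipse if and only if $r\le1$ and $r(1+e^2\sin^2\vartheta)\le1+\sin\vartheta$. Finally, $-r\Id-\frac12\KH$ is a copy of $\KH$ of half the size with center $(\frac14-r)\Id$. It lies in $\KH$ if and only if $|\frac34-r|\le\frac14$.
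\end{proof}

\end{document}
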